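\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Overcrowding for band-limited Gaussian processes]{Asymptotics of The Overcrowding Probability for Zeros of Band-Limited Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real stationary Gaussian process with covariance
\[
\E[f(s)f(t)]=\int_{-A}^{A}e^{i\lambda(s-t)}\,d\mu(\lambda),
\]
where $\mu$ has an almost everywhere positive density. Let $Z(T)$ be the number of its zeros in $[0,T]$, and let $L=AT/\pi$. Feldheim, Feldheim and Priya proved that for $\rho>1$ the event $Z(T)\ge\rho L$ has Gaussian decay in $T$. We find the constant:
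\[
\log\PP\big(Z(T)\ge\rho L\big)=-J(\rho)\,L^{2}+o(L^{2}).
\]
The function $J$ does not depend on $\mu$ and is given by complete elliptic integrals.

We also find the limiting distribution of the zeros on this event. It changes its form at $\rho\approx1.433$, and two intervals adjacent to $[0,T]$ lose almost all of their zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real centered stationary Gaussian process with covariance
\begin{equation}\label{eq:cov}
\E[f(s)f(t)]=\int_{-A}^{A}e^{i\lambda(s-t)}\,d\mu(\lambda),
\end{equation}
where $\mu$ is a symmetric probability measure on $[-A,A]$. Almost surely $f$ extends to an entire function. The basic example is the series $\sum_{m\in\Z}\xi_m\sinc(t-m)$, where the $\xi_m$ are independent standard Gaussians and $\sinc t=\sin\pi t/(\pi t)$. Here $A=\pi$ and $\mu$ is uniform. Another example is the restriction of the random plane wave to a line, for which $\mu$ is the arcsine law.

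Denote by $Z(T)$ the number of zeros of $f$ in $[0,T]$. The fastest wave in the spectrum has about $L=AT/\pi$ zeros there. We ask how unlikely it is that $f$ has more, and write
\[
p(T,n)=-\log\PP\big(Z(T)\ge n\big).
\]
Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ} proved exponential concentration of $Z(T)/T$ under a decay condition on the covariance. Suppose that $\mu$ has a non-zero absolutely continuous part. Priya \cite{P} showed that $p(T,n)$ is of order $n^2\log(n/T)$ once $n/T$ exceeds a large constant. Feldheim, Feldheim and Priya \cite{FFP} then showed that the decay turns from exponential to Gaussian exactly at the edge of the spectrum. Together these results give, for each $\rho>1$ and large $T$,
\[
C^{-1}T^2\le p(T,\rho L)\le CT^2 .
\]
They leave open whether $p(T,\rho L)/T^2$ converges, and to what. We know of no process for which this had been decided. For the complex zeros of the Gaussian entire function, the passage from the order of decay to the constant was made by Nishry \cite{N} for holes, and by Ghosh and Nishry \cite{GN} for overcrowding.

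We answer the question when the spectrum fills the band. Put
\[
\Lambda_d=\sup\big\{\|P\|_{C[-A,A]}/\|P\|_{L^2(\mu)}:\ P\ne0\text{ a polynomial},\ \deg P\le d\big\}.
\]
We call $\mu$ \emph{regular} if $\Lambda_d^{1/d}\to1$, and \emph{strongly regular} if $\Lambda_d$ grows at most polynomially. Let $\mu'$ be the density of the absolutely continuous part. If $\mu'>0$ a.e.\ on $[-A,A]$, then $\mu$ is regular (the Erd\H os--Tur\'an criterion, see \cite[Chapters 3 and 4]{StT}). If some negative power of $\mu'$ is integrable there, then $\mu$ is strongly regular, by the inequalities of H\"older and Nikolskii. This covers both examples above.

\begin{thm}\label{thm:main}
Let $\mu$ be regular, and let $J$ be defined by \eqref{eq:J} below. As $n\to\infty$, uniformly in $1\le L<n$,
\[
p(T,n)=L^2J(n/L)+o(n^2).
\]
If $\mu$ is strongly regular, the remainder is $O(n\log n)$.
\end{thm}

The function $J$ is given parametrically. For $b>1$ and $0\le a<1$ put $c=\sqrt{(b^2-a^2)(b^2-1)}$ and
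\[
h=\int_1^b\frac{\pi c\,dx}{\sqrt{(x^2-1)(b^2-x^2)}},\qquad
h_0=\pi\int_a^b\sqrt{\frac{x^2-a^2}{b^2-x^2}}\,dx .
\]
There is a number $b_*\approx1.224$ such that for $b<b_*$ the equation $h=h_0$ has exactly one root $a\in(0,1)$, which we choose. For $b\ge b_*$ we choose $a=0$, and then $h\ge h_0$. Define a measure on $[-1,1]$ by
\begin{equation}\label{eq:nu}
d\nu=\left(\frac{c}{\sqrt{1-x^2}}+\sqrt{(a^2-x^2)_+}\right)\frac{dx}{\sqrt{b^2-x^2}},
\end{equation}
and set
\begin{equation}\label{eq:J}
\rho=\nu([0,1]),\qquad J(\rho)=\frac{\rho h}{4}-\frac{\pi^2}{16}\,(b^2-a^2).
\end{equation}
Each $\rho>1$ comes from exactly one $b$, and $b_*$ corresponds to $\rho_*\approx1.433$. The appendix verifies these facts and expands $J$ at both ends of its range. For strongly regular $\mu$ and $\sqrt{L\log L}\ll n-L\ll L$, the first expansion gives
\begin{equation}\label{eq:near}
p(T,n)\sim\frac{\pi^2}{8\log2-2}\,(n-L)^2 .
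\end{equation}
For regular $\mu$, $L\ge1$ and $n/L\to\infty$, the second gives
\begin{equation}\label{eq:far}
p(T,n)=\frac{n^2}{2}\left(\log\frac{8n}{AT}-\frac12\right)+o(n^2).
\end{equation}

The proof of the lower bound for $p$ rests on the idea of \cite{N}. There, a hole makes the mean of $\log|f|$ over a circle abnormally small. This mean is replaced by a sum over equally spaced points. The probability is then at most a volume divided by a covariance determinant, and the determinant is bounded below by one Vandermonde minor. In our problem the circle becomes a plate of a condenser, the points are the quantiles of $\nu$, and the minor is a Cauchy determinant. The same minor also gives the upper bound for $p$.

We express the volume estimate as a negative moment, as in \cite{BNPS}. Bounds of the density by a determinant were applied to stationary processes in \cite{FFJNN}. The measure $\nu$ was found from an energy minimization of the kind studied in \cite{ZZ,GN}, but the proofs do not use that problem.

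The lower bound for $p$ survives, with a smaller constant, when the spectrum does not fill the band (Corollary \ref{cor:part}). We do not obtain the exact constant in that case.

Our second result describes the zeros on the overcrowding event.

\begin{thm}\label{thm:shape}
Let $\mu$ be regular, fix $\rho>1$, and condition on $Z(T)\ge\rho L$. Rescale the complex zeros of $f$ by the affine map that takes $[0,T]$ onto $[-1,1]$. The following hold as $T\to\infty$.

{\rm(i)} The counting measure of the zeros in $[-1,1]$, multiplied by $2/L$, converges weakly in probability to $\nu$.

{\rm(ii)} Let $K\subset\C$ be a compact set disjoint from $[-1,1]$ and from the two real rays $|x|\ge b$. With probability tending to one, $K$ contains $o(T)$ zeros, and $O(\log T)$ zeros if $\mu$ is strongly regular.
\end{thm}

Thus the intervals $1<|x|<b$ are almost empty. They are a counterpart of the forbidden region discovered in \cite{GN}. The idea of the proof is to perturb the measure against which $\log|f|$ is integrated. The determinant changes smoothly under the perturbation, and this forces the linear statistics of the zeros to concentrate.

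\section{Notations and Elementary Estimates}

We rescale time so that $A=\pi$, and count zeros in $I=[-\ell,\ell]$, where $\ell=L/2\ge1/2$. The real number $n>L$ is large, and
\[
N=\lceil n\rceil+3,\qquad\theta=n/N .
\]
The letter $C$ and the $O$-terms involve constants that depend only on $\mu$. We write $z=x+iy$, and for a measure $\gamma$ on $\R$,
\[
U^\gamma(z)=\int\log|z-t|\,d\gamma(t),\qquad\En(\gamma)=-\int U^\gamma\,d\gamma .
\]

Choose any $b$ for which $\rho=n/L$, and dilate by $\ell$. From now on $a,b,h,h_0$ are $\ell$ times their former values, $c=\sqrt{(b^2-a^2)(b^2-\ell^2)}$, and $\nu$ is the measure on $I$ given by
\[
\nu=\kappa+\sqrt{\frac{(a^2-x^2)_+}{b^2-x^2}}\,dx,\qquad
\kappa=\frac{c\,dx}{\sqrt{(\ell^2-x^2)(b^2-x^2)}} .
\]
Then $\nu(I)=n$, and the main term in Theorem \ref{thm:main} is
\[
S=L^2J(n/L)=\frac{nh}{2}-\frac{\pi^2}{4}(b^2-a^2).
\]

\subsection{The extremal potential}

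Let $\Omega$ be the plane without the two real rays $|x|\ge b$. Let $G$ be its Green function, with the singularity $-\log|z-t|$, and write $G\gamma=\int G(\cdot,t)\,d\gamma(t)$. The function $w=\pi\re\sqrt{b^2-z^2}$ (principal branch) is harmonic in $\Omega$, vanishes on the rays, and satisfies $w\ge\pi|y|$.

In the upper half-plane take the branches of $\sqrt{z^2-a^2}$ and $\sqrt{z^2-\ell^2}$ that behave like $z$ at infinity, and put
\begin{gather*}
\Psi(z)=\int_z^b\frac{\pi c\,d\zeta}{\sqrt{\zeta^2-\ell^2}\sqrt{b^2-\zeta^2}},\qquad X=\re\Psi,\\
u(z)=\re\int_z^b\frac{\pi\sqrt{\zeta^2-a^2}}{\sqrt{b^2-\zeta^2}}\,d\zeta-X(z).
\end{gather*}
Extend $X$ and $u$ to $\C$ as even functions of $y$. Let $\phi$ be the restriction of $-u$ to $\R$.

\begin{lem}\label{lem:pot}
{\rm(i)} In $\Omega$ we have $X=G\kappa$ and $u=w-G\nu$. On $I$ we have $X=h$.

{\rm(ii)} The function $\phi$ is non-negative. It vanishes on the rays and on the support of $\nu-\kappa$.

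{\rm(iii)} $\phi=U^\beta-U^\nu$, where $\beta$ is a positive measure of mass $n$. Its density equals $1$ on $[-b,b]$ and never exceeds $\min(1,Cb^2/x^2)$. In particular, $b\le n/2$.

{\rm(iv)} Put $Q=\int\phi\,d\nu$. Then $\int w\,d\kappa=\pi^2c$, and
\[
Q=nh-\pi^2c,\qquad\En(\nu-\beta)=2(Q-S),\qquad0<S\le Cn^3 .
\]
\end{lem}

\begin{proof}
The functions $X$ and $u$ are continuous, even in $x$, and harmonic off $\R$. So $\frac1{2\pi}\Delta u$ is the measure on $\R$ with density $u_y(x+i0)/\pi$, and likewise for $X$. We read the boundary derivatives from the integrands.

We find that $X=h$ on $I$, $X=0$ on the rays, and $\frac1{2\pi}\Delta X=-\kappa$ in $\Omega$. Similarly $u=0$ on the rays and $\frac1{2\pi}\Delta u=\nu$ in $\Omega$. Put $q(x)=\sqrt{(x^2-a^2)(x^2-\ell^2)}$, which increases for $x\ge\ell$ and equals $c$ at $b$. Then
\begin{align*}
u&=h_0-h&&\text{on }[0,a],\\
u_x&=-\pi\sqrt{(x^2-a^2)/(b^2-x^2)}\le0&&\text{on }(a,\ell),\\
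u_x&=\pi(c-q)\big/\sqrt{(x^2-\ell^2)(b^2-x^2)}\ge0&&\text{on }(\ell,b),\\
u_y&=\pi(q-c)\big/\sqrt{(x^2-\ell^2)(x^2-b^2)}\ge0&&\text{on }(b,\infty).
\end{align*}
Since $h\ge h_0$, with equality when $a>0$, this proves (ii).

The function $\Phi=\pi|y|-u$ vanishes on the rays, and $|\nabla\Phi|\le Cb^2/|z|^2$ for $|z|\ge2b$. Hence $\Phi\to0$ at infinity. It follows that $X-G\kappa$ and $u-w+G\nu$ are bounded harmonic functions in $\Omega$ with zero boundary values. This proves (i).

By (ii) and the minimum principle $\Phi\ge0$, so $\Phi_y(x+i0)\ge0$ on the rays. Therefore $\frac1{2\pi}\Delta\Phi=\beta-\nu$, where the density of $\beta$ is $1$ on $[-b,b]$ and is $1-u_y/\pi\in[0,1]$ on the rays. The gradient bound gives the decay of this density, and shows that $\beta-\nu$ has total mass zero. The function $\Phi-U^\beta+U^\nu$ is harmonic in $\C$, grows at most logarithmically, and tends to zero along the imaginary axis. So it vanishes, and (iii) follows.

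Next, $\int w\,d\kappa=\pi c\int_I(\ell^2-x^2)^{-1/2}dx=\pi^2c$. By (ii), (i) and the symmetry of $G$,
\[
Q=\int\phi\,d\kappa=\int X\,d\nu-\int w\,d\kappa=nh-\pi^2c .
\]
Integration by parts and the substitution $s=x^2$ give
\[
\int\phi\,d\beta=\int\phi\,dx=2\int_a^bxu_x\,dx=\pi^2c-\frac{\pi^2}{2}(b^2-a^2).
\]
Thus $2S=\int\phi\,d(\nu+\beta)>0$ and $\En(\nu-\beta)=\int\phi\,d(\nu-\beta)=2(Q-S)$. Finally, $h\le\pi^2c/(2\ell)\le Cn^2$, so $S\le Cn^3$.
\end{proof}

\subsection{Replacing measures by points}

Call a positive measure $\gamma$ of mass $n$ \emph{admissible} if it gives mass at most $Cn\sqrt s$ to every interval of length $s$, and mass at most $Cn^2/s$ to $\{|x|>s\}$. A set $\Pi\subset[-n^2,n^2]$ of $N$ points \emph{follows} $\gamma$ if its points are at least $(Cn)^{-2}$ apart and
\[
\big|\#(\Pi\cap(-\infty,s])-\gamma((-\infty,s])\big|\le C\qquad(s\in\R).
\]
Let $D(\Pi)$ be the product of the distances over all unordered pairs of points of $\Pi$.

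\begin{lem}\label{lem:disc}
Let $\gamma,\gamma'$ be admissible and let $\Pi$ follow $\gamma$. For $t\in\R$, denote by $s(t)$ a point of $\Pi$ nearest to $t$. Then
\begin{align}
\sum_{s\in\Pi\setminus\{s(t)\}}\log|t-s|&=U^\gamma(t)+O(\log(n+|t|)),\label{eq:d1}\\
\sum_{s\in\Pi}U^{\gamma'}(s)&=\int U^\gamma\,d\gamma'+O(n\log n).\label{eq:d2}
\end{align}
Consequently $2\log D(\Pi)=-\En(\gamma)+O(n\log n)$.
\end{lem}

\begin{proof}
Let $\delta=\frac12(Cn)^{-2}$ and $l_t(s)=\log\max(|t-s|,\delta)$. The bound on the mass of intervals gives $\int l_t\,d\gamma=U^\gamma(t)+O(1)$. On $[-n^2,n^2]$ the supremum and the total variation of $l_t$ are $O(\log(n+|t|))$. The part of $\gamma$ outside this interval has bounded mass, and it contributes $O(\log(n+|t|))$ to the integral. So integration by parts yields
\[
\sum_{s\in\Pi}l_t(s)=U^\gamma(t)+O(\log(n+|t|)).
\]
Every point of $\Pi$ other than $s(t)$ is at distance at least $\delta$ from $t$, whence \eqref{eq:d1}. Integrating the last display against $\gamma'$ gives \eqref{eq:d2}. For the final claim, sum \eqref{eq:d1} over $t\in\Pi$ and use \eqref{eq:d2}.
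\end{proof}

We use two such sets. First, let $\gamma$ be a measure of mass $n$ with $\nu/2\le\gamma\le2\nu$. The density of $\nu$ is at most $n/\sqrt{\ell^2-x^2}$, so $\gamma$ is admissible. For $0<\tau<1$ define the points $x_j=x_j(\tau)\in I$ by
\begin{equation}\label{eq:pts}
\gamma([-\ell,x_j])=(j-1+\tau)\theta,\qquad1\le j\le N .
\end{equation}
They follow $\gamma$, uniformly in $\tau$.

Second, $\beta$ is admissible, and it is followed by a set $M\subset\Z$ that contains all the integers of $[-b-1,b+1]$. To construct $M$, start with those integers. Add the integers $m\in(b+1,n^2]$ at which the sequence $\lfloor\beta([b+1,m])\rfloor$ increases, and their negatives. Since $\beta\le dx$, each increase is by one. The resulting set has between $n-C$ and $n+3$ points. Complete it to $N$ points by arbitrary integers from $[-n^2,n^2]$.

Put
\[
g(z)=\frac{\sin\pi z}{\pi}\prod_{m\in M}(z-m)^{-1}.
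\]
This function is entire. The integer nearest to a point of $I$ lies in $M$, so \eqref{eq:d1} gives
\begin{equation}\label{eq:g}
\begin{aligned}
\log|g(t)|&\le-U^\beta(t)+C\log n&&(t\in\R,\ |t|\le n^4),\\
\log|g(t)|&=-U^\beta(t)+O(\log n)&&(t\in I).
\end{aligned}
\end{equation}

\subsection{Covariance matrices}

For the points \eqref{eq:pts}, let $\Sigma$ be the covariance matrix of $(f(x_j))$, and let $\Sigma_0=(\sinc(x_i-x_j))$ be the same matrix for the uniform measure. We put
\[
R_n=n\log(n\Lambda_d),\qquad d=\lceil C_1n\rceil,
\]
where $C_1$ is a large absolute constant. Then $R_n=o(n^2)$ for regular $\mu$, and $R_n=O(n\log n)$ for strongly regular $\mu$.

\begin{lem}\label{lem:comp}
If $\mu$ is regular, then $e^{-CR_n/n}\Sigma_0\le\Sigma\le e^{CR_n/n}\Sigma_0$.
\end{lem}

\begin{proof}
Let $P(\lambda)=\sum_{j=1}^N\xi_je^{ix_j\lambda}$, with $\xi_j\in\C$, have maximum modulus $1$ on $[-\pi,\pi]$. Tur\'an's lemma \cite{Naz} states that for intervals $I_1\subset I_2$,
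\[
\sup_{I_2}|P|\le(C|I_2|/|I_1|)^{N-1}\sup_{I_1}|P| .
\]
Hence $\log|P(\lambda)|\le N\log(C(1+|\lambda|))$ on $\R$. The function $P$ is bounded on $\R$ and has exponential type at most $\ell\le n$. So $\log|P(z)|$ is at most $\ell|y|$ plus the Poisson integral of its boundary values, and $|P|\le e^{Cn}$ for $|z|\le4\pi$.

If $C_1$ is large, the Taylor polynomial of degree $d$ therefore differs from $P$ by at most $3^{-d}$ on $[-\pi,\pi]$. Since $\Lambda_d\le2^d$ for large $n$, we obtain
\[
(4\Lambda_d)^{-1}\le\|P\|_{L^2(\mu)}\le1 .
\]
The same holds for the uniform measure, for which $\Lambda_d\le Cd$. The squares of these two norms are the quadratic forms of $\Sigma$ and $\Sigma_0$.
\end{proof}

By the sampling theorem $\Sigma_0=VV^{\mathsf T}$, where $V=(\sinc(x_j-m))$ has rows $j\le N$ and columns $m\in\Z$. Let $V_M$ be the square submatrix formed by the columns $m\in M$.

\begin{lem}\label{lem:minor}
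Uniformly in $\gamma$ and $\tau$,
\[
\log|\det V_M|=-\tfrac12\En(\gamma-\beta)+O(n\log n).
\]
\end{lem}

\begin{proof}
We have $\sinc(x-m)=(-1)^m\sin\pi x/(\pi(x-m))$. Cauchy's determinant formula gives
\[
|\det V_M|=D(\{x_j\})\,D(M)\prod_{j=1}^N|g(x_j)| .
\]
By Lemma \ref{lem:disc} and \eqref{eq:g}, the logarithm of the right side equals
\[
-\tfrac12\En(\gamma)-\tfrac12\En(\beta)-\int U^\beta d\gamma+O(n\log n).\qedhere
\]
\end{proof}

\section{Upper Bound for $p(T,n)$}

Here we prove that
\begin{equation}\label{eq:up}
p(T,n)\le S+CR_n .
\end{equation}

\begin{proof}
Take $\gamma=\nu$ and $\tau=1/2$ in \eqref{eq:pts}. We estimate the probability that the values $f(x_j)$ alternate in sign. Put
\[
F(z)=g(z)\prod_{j=1}^N(z-x_j).
\]
This entire function has exponential type $\pi$. It vanishes at the $x_j$ and on $\Z\setminus M$. We claim that
\begin{gather}
\sum_j\log|F'(x_j)|=-Q+O(n\log n),\label{eq:F1}\\
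\sup_\R|F|\le n^C,\qquad\Big\|\frac{F}{z-x_j}\Big\|_{L^2(\R)}\le n^C,\label{eq:F2}\\
|F'(m)|\ge n^{-C}\qquad(m\in\Z\setminus M).\label{eq:F3}
\end{gather}
Indeed, \eqref{eq:d1} and \eqref{eq:g} give $\log|F'(x_j)|=-\phi(x_j)+O(\log n)$, and then \eqref{eq:d2} gives \eqref{eq:F1}. For real $|t|\le n^4$ the same estimates give $|F(t)/(t-x_j)|\le n^Ce^{-\phi(t)}\le n^C$. An integer $m\notin M$ is at distance at least $1$ from $I\cup M$, and $\phi(m)=0$. So \eqref{eq:d1} gives \eqref{eq:F3} when $|m|\le n^4$. For $|t|>n^4$ the ratio $\prod_j|t-x_j|/\prod_{m\in M}|t-m|$ lies between two positive constants. This completes the proof of \eqref{eq:F2} and \eqref{eq:F3}.

We first show that the minor $V_M$ accounts for the whole determinant. For $m\in\Z\setminus M$, the function $F_m(z)=F(z)/(F'(m)(z-m))$ belongs to the Paley--Wiener space of type $\pi$. It equals $1$ at $m$, and it vanishes at the other points of $\Z\setminus M$ and at all the $x_j$. By the sampling theorem,
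\[
\sinc(x_j-m)=-\sum_{m'\in M}F_m(m')\sinc(x_j-m'),
\]
and $|F_m(m')|\le n^C/|m-m'|$. Hence $V=V_MW$, where each row of $W$ has $\ell^2$-norm at most $n^C$. Hadamard's inequality gives $\det WW^{\mathsf T}\le n^{Cn}$. Lemmas \ref{lem:comp}, \ref{lem:minor} and \ref{lem:pot}(iv) now yield
\begin{equation}\label{eq:detup}
\tfrac12\log\det\Sigma\le S-Q+CR_n .
\end{equation}

Next, given $v\in\R^N$, the Paley--Wiener function
\[
H(z)=\sum_jv_j\,\frac{F(z)}{F'(x_j)(z-x_j)}
\]
takes the value $v_j$ at $x_j$. Thus $v=V\xi$ for $\xi=(H(m))_{m\in\Z}$, and \eqref{eq:F2} gives
\[
\langle\Sigma_0^{-1}v,v\rangle\le\|\xi\|^2=\|H\|_{L^2(\R)}^2\le n^C\max_j|v_j/F'(x_j)|^2 .
\]
By Lemma \ref{lem:comp}, if $C$ is large then $\langle\Sigma^{-1}v,v\rangle\le1$ on the box
\[
\mathcal B=\big\{v:\ 0<(-1)^jv_j<e^{-CR_n/n}|F'(x_j)|,\ \ 1\le j\le N\big\}.
\]
If $(f(x_j))\in\mathcal B$, then $f$ has at least $N-1\ge n$ zeros in $I$. Therefore
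\[
\PP(Z(T)\ge n)\ge\frac{e^{-1/2}\,\mathrm{vol}(\mathcal B)}{(2\pi)^{N/2}\sqrt{\det\Sigma}}\ge e^{-S-CR_n},
\]
by \eqref{eq:F1} and \eqref{eq:detup}.
\end{proof}

\section{Lower Bound for $p(T,n)$}

We now prove that $p(T,n)\ge S-CR_n$. After discarding an event on which $f$ is too large, we show that many zeros make a logarithmic integral of $|f|$ very negative. We then bound an exponential moment of that integral.

For use in the next section we allow a perturbation. Let $\omega$ be a signed measure on $I$ with $\omega(I)=0$ and $|\omega|\le\kappa/2$, and put
\[
\gamma=\nu+\omega,\qquad Y=G\omega .
\]
Theorem \ref{thm:main} needs only $\omega=0$. Sums over $\zeta$ run over the zeros of $f$ in $\Omega$, counted with multiplicity.

\subsection{Large deviations for the growth of $f$}

Let $\G$ be the event that
\[
|f(z)|\le n^2(1+|z|)^2e^{\pi|y|}\qquad\text{for all }z\in\C .
\]
On $\G$ we have $|f|\le n^4$ on $I$.

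\begin{lem}\label{lem:growth}
$\PP(\G^c)\le2\exp(-n^4/C)$.
\end{lem}

\begin{proof}
Put $\|f\|_*^2=\int_\C|f|^2e^{-2\pi|y|}(1+|z|)^{-4}\,dx\,dy$. Since $\E|f(z)|^2\le e^{2\pi|y|}$, we have $\E\|f\|_*^2\le C$. As $f$ is a centered Gaussian vector in a Hilbert space, it follows that $\E\exp(\|f\|_*^2/(4C))\le2$. The mean value inequality on unit disks gives $|f(z)|\le C\|f\|_*(1+|z|)^2e^{\pi|y|}$. Now apply Markov's inequality.
\end{proof}

\subsection{The logarithmic integral}

\begin{lem}\label{lem:jensen}
On $\G$,
\[
\int\log|f|\,d\gamma\le\int w\,d(\kappa+\omega)-\sum_\zeta(X+Y)(\zeta)+Cn\log n .
\]
\end{lem}

\begin{proof}
The function $w_1=\log|b+\sqrt{b^2-z^2}|$ is harmonic in $\Omega$. It is at least $\log\max(b,|z|)$ there, and at most $\log n$ on $I$. So on $\G$ the subharmonic function $\log|f|-w-2w_1-C\log n$ is non-positive in $\Omega$. By the Riesz decomposition theorem it is at most $-\sum_\zeta G(\cdot,\zeta)$. Hence
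\[
\log|f(t)|\le w(t)-\sum_\zeta G(t,\zeta)+C\log n\qquad(t\in I).
\]
Integrate this against the positive measure $\kappa+\omega$. Then add the integral of the bound $\log|f|\le4\log n$ against the positive measure $\nu-\kappa$.
\end{proof}

\subsection{Deviations of the logarithmic integral}

\begin{lem}\label{lem:moment}
We have
\[
\E\Big[\mathbf1_{\G}\exp\Big(-\int\log|f|\,d\gamma\Big)\Big]\le\exp\big(\tfrac12\En(\gamma-\beta)+CR_n\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:pts},
\[
\int\log|f|\,d\gamma=\theta\int_0^1\sum_j\log|f(x_j(\tau))|\,d\tau .
\]
So by convexity of the exponential,
\[
\exp\Big(-\int\log|f|\,d\gamma\Big)\le\int_0^1\prod_j|f(x_j(\tau))|^{-\theta}\,d\tau .
\]
Fix $\tau$. The density of the vector $(f(x_j))$ is at most $(\det\Sigma)^{-1/2}$. Since $1-\theta\ge3/N$,
\[
\E\Big[\mathbf1_\G\prod_j|f(x_j)|^{-\theta}\Big]\le\frac1{\sqrt{\det\Sigma}}\Big(\int_{-n^4}^{n^4}|v|^{-\theta}dv\Big)^N\le\frac{n^{Cn}}{\sqrt{\det\Sigma}} .
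\]
Finally, $\det\Sigma_0\ge(\det V_M)^2$, because $VV^{\mathsf T}\ge V_MV_M^{\mathsf T}$. Apply Lemmas \ref{lem:comp} and \ref{lem:minor}.
\end{proof}

\subsection{Lower bound for $p$}

Put $\Xi=\sum_\zeta X(\zeta)-nh$. Since $X=h$ on $I$,
\begin{equation}\label{eq:Xi}
\Xi=h\,(Z(T)-n)+\sum_{\zeta\notin I}X(\zeta).
\end{equation}
Both terms are non-negative when $Z(T)\ge n$.

\begin{lem}\label{lem:key}
We have
\[
\E\Big[\mathbf1_\G\exp\Big(\Xi+\sum_\zeta Y(\zeta)-\int Y\,d\nu\Big)\Big]\le\exp\big(-S+\tfrac12\En(\omega)+CR_n\big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:pot},
\[
\tfrac12\En(\gamma-\beta)=Q-S+\int\phi\,d\omega+\tfrac12\En(\omega).
\]
The same lemma gives $\int w\,d\kappa+Q=nh$ and $\int(w+\phi)\,d\omega=\int Y\,d\nu$. Substitute these identities into Lemmas \ref{lem:jensen} and \ref{lem:moment}.
\end{proof}

Taking $\omega=0$, we obtain
\[
\PP(Z(T)\ge n)\le e^{-S+CR_n}+\PP(\G^c).
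\]
The last term is negligible by Lemma \ref{lem:growth}, since $S\le Cn^3$. Together with \eqref{eq:up} this proves Theorem \ref{thm:main}.

The argument also applies to spectra with gaps.

\begin{cor}\label{cor:part}
Let $\mu$ be any spectral measure on $[-A,A]$. Suppose that its restriction to some interval of length $2tA$, $0<t\le1$, is regular on that interval. Then, uniformly in $1/t\le L<n$,
\[
p(T,n)\ge tL^2J(n/L)-o(n^2).
\]
If the restriction is strongly regular, the remainder is $O(n\log n)$.
\end{cor}

\begin{proof}
Lemmas \ref{lem:growth} and \ref{lem:jensen} do not use regularity. So on $\G\cap\{Z(T)\ge n\}$ we have $\int\log|f|\,d\nu\le-Q+Cn\log n$.

The spectral measure of $f(\cdot/t)$ is regular on an interval of length $2\pi$. Translating that interval conjugates its Gram matrices by a diagonal unitary matrix, and the proof of Lemma \ref{lem:comp} does not use symmetry of the measure. So the covariance matrices of $f(\cdot/t)$ obey the determinant bound used in Lemma \ref{lem:moment}, with $R_n$ formed from the restriction. Repeating that proof with $(tL,tn)$ in place of $(L,n)$ gives
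\[
\E\Big[\mathbf1_\G\exp\Big(-t\int\log|f|\,d\nu\Big)\Big]\le\exp\big(t^2(Q-S)+CR_n\big).
\]
A signed measure of total mass zero has non-negative energy, so $Q\ge S$. Hence $tQ-t^2(Q-S)\ge tS$, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof of The Second Theorem}

Fix $\rho$, let $n=\rho L$, and denote by $\PP^*$ and $\E^*$ probability and expectation conditioned on $Z(T)\ge n$. Constants may now depend on $\rho$. By \eqref{eq:up} and Lemmas \ref{lem:growth} and \ref{lem:key}, we have $\PP^*(\G)\to1$ and
\begin{equation}\label{eq:cond}
\E^*\Big[\mathbf1_\G\exp\Big(\Xi+\sum_\zeta Y(\zeta)-\int Y\,d\nu\Big)\Big]\le\exp\big(\tfrac12\En(\omega)+CR_n\big).
\end{equation}

With $\omega=0$ this shows that $\PP^*(\Xi\le CR_n)\to1$, for a larger $C$. The function $X(\ell z)/\ell$ does not depend on $\ell$, and it is positive and continuous on $K$. So by \eqref{eq:Xi}, the set $\ell K$ contains $O(R_n/n)$ zeros with probability tending to one. This proves (ii). In the same way $Z(T)-n=o(\ell)$ in probability.

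To prove (i), write $|\kappa|=\kappa(I)$ and $\vartheta(x)=\pi\kappa([x,\ell])/|\kappa|$. The function $\vartheta$ is a homeomorphism of $I$ onto $[0,\pi]$. For an integer $j\ge1$, the measure $\omega_j=\cos(j\vartheta)\,\kappa$ has total mass zero. We compute its Green potential $Y_j$.

The function $\Psi$ is bounded in the upper half-plane. It is purely imaginary on the rays and equals $h-i|\kappa|\vartheta$ on $I$. Its imaginary part is $0$ on $(\ell,b)$ and $-\pi|\kappa|$ on $(-b,-\ell)$. Therefore $\re\sinh(j\Psi/|\kappa|)$, extended evenly in $y$, is bounded, is harmonic in $\Omega\setminus I$, and vanishes on the rays. Its normal derivative on $I$ is a constant multiple of the density of $\omega_j$. So this function is a multiple of $Y_j$, and
\[
Y_j=\frac{|\kappa|}{j}\tanh\frac{jh}{|\kappa|}\cdot\cos(j\vartheta)=C_j\,\ell\cos(j\vartheta)\qquad\text{on }I,
\]
where $C_j>0$ does not depend on $\ell$. Also $|Y_j|\le X$, and $\En(\omega_j)=C_j'\ell^2$ by scaling.

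Apply \eqref{eq:cond} with $\omega=\pm\varepsilon\omega_j$, $0<\varepsilon\le1/2$, and recall that $\Xi\ge0$. For every $\delta>0$,
\begin{multline*}
\PP^*\Big(\G\cap\Big\{\Big|\sum_\zeta Y_j(\zeta)-\int Y_j\,d\nu\Big|>\delta\ell^2\Big\}\Big)\\
\le2\exp\big(-(\varepsilon\delta-\tfrac12C_j'\varepsilon^2)\ell^2+CR_n\big).
\end{multline*}
For small $\varepsilon$ the right side tends to zero. The zeros outside $I$ contribute at most $\Xi=o(\ell^2)$ to the sum. Hence
\[
\sum_{\zeta\in I}\cos j\vartheta(\zeta)=\int\cos(j\vartheta)\,d\nu+o(\ell)
\]
in probability. We have already seen this for $j=0$. The functions $\cos j\vartheta(\ell x)$, $j\ge0$, do not depend on $\ell$ and span a dense subspace of $C[-1,1]$. This proves (i). \qed

\section{Open Problems and Further Directions}

For a spectrum with gaps, such as $[-A,-B]\cup[B,A]$, Corollary \ref{cor:part} gives only one inequality. We do not know whether $p(T,\rho L)/T^2$ converges in that case. The obstacle is that the natural minors are no longer single Cauchy determinants.

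When $n-L=O(\sqrt{L\log L})$, the remainder in Theorem \ref{thm:main} is as large as the main term. A finer estimate would describe the passage from exponential to Gaussian decay. It might also decide whether the number of zeros in Theorem \ref{thm:shape}(ii) stays bounded.

\section{Appendix: The Function $J$}

We return to the undilated quantities of the introduction. Let $K(\cdot)$ and $E(\cdot)$ be the complete elliptic integrals, as functions of the modulus, and write $s'=\sqrt{1-s^2}$. Put
\[
B(s)=\int_0^{\pi/2}\frac{\cos^2\alpha\,d\alpha}{\sqrt{1-s^2\sin^2\alpha}}=\frac{E(s)-s'^2K(s)}{s^2}.
\]
With $k=1/b$ and $r=a/b$, the standard substitutions give
\[
h=\pi b\,r'k'K(k'),\qquad h_0=\pi b\,r'^2B(r'),\qquad\rho=b\big(r'k'K(k)+r^2B(r)\big).
\]
So the equation $h=h_0$ reads
\begin{equation}\label{eq:root}
r'B(r')=k'K(k').
\end{equation}
As $s$ runs from $0$ to $1$, the function $sB(s)$ increases from $0$ to $1$, and the larger function $sK(s)$ increases from $0$ to $\infty$. Define $b_*$ by $k'K(k')=1$. For $b<b_*$, equation \eqref{eq:root} has a unique root $r'\in(k',1)$, which means that $0<a<1$. For $b\ge b_*$ and $a=0$ we have $h\ge h_0$. In both ranges $a$ and $\rho$ depend continuously on $b$, and they match at $b_*$.

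For $b\ge b_*$ the formulas reduce to
\[
\rho=\frac{k'K(k)}{k},\qquad J(\rho)=\frac{\pi}{4k^2}\Big(k'^2K(k)K(k')-\frac\pi4\Big).
\]
As $k\to0$ we have $K(k)=\frac\pi2+O(k^2)$ and $K(k')=\log\frac4k+O(k^2\log\frac1k)$. Hence $\rho\to\infty$ and
\[
J(\rho)=\frac{\rho^2}{2}\Big(\log\frac{8\rho}{\pi}-\frac12\Big)+O(\log\rho).
\]

Now let $b\to1$, and put $\sigma=k'^2$. Since $B(s)=\frac\pi4(1+s^2/8+O(s^4))$, equation \eqref{eq:root} gives $r'=2k'(1+O(\sigma))$. We also use
\[
r^2B(r)=1-\frac{r'^2}{2}\log\frac4{r'}-\frac{r'^2}{4}+O\Big(r'^4\log\frac1{r'}\Big)
\]
and $K(k)=\log\frac4{k'}+O(\sigma\log\frac1\sigma)$. The large logarithms cancel, and
\[
\rho/b=1+(2\log2-1)\sigma+o(\sigma),\qquad\rho-1\sim(2\log2-\tfrac12)\sigma .
\]
Since $h=h_0$ in this range,
\[
J(\rho)=\frac{\pi^2b^2r'^2}{16}\Big(\frac\rho b\cdot\frac4\pi B(r')-1\Big)\sim\frac{\pi^2}{4}(2\log2-\tfrac12)\sigma^2\sim\frac{\pi^2(\rho-1)^2}{8\log2-2}.
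\]

By continuity every $\rho>1$ is attained, and Lemma \ref{lem:pot}(iii) shows that $\rho\ge b>1$ always. Our proofs apply to any $b$ that produces the given $\rho$. By Theorem \ref{thm:shape}(i), all such $b$ give the same measure $\nu$. The density \eqref{eq:nu} near $x=1$ determines $b$, so $b$ is unique. Thus $b\mapsto\rho$ is an increasing bijection of $(1,\infty)$. The two expansions, together with Theorem \ref{thm:main}, now give \eqref{eq:near} and \eqref{eq:far}.

\end{document}
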